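\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Heis}{\operatorname{Heis}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
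\newcommand{\fS}{\mathfrak S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Degrees of points on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety with a zero-cycle of degree $1$, and let $p$ be a prime. We study the smallest degree prime to $p$ of a closed point of $X$. By theorems of Springer, Coray and Colliot-Th\'el\`ene, this number is bounded in terms of the geometry of $X$ when $X$ is a quadric or a geometrically rational surface. We show that no such bound exists for homogeneous spaces. There is a single homogeneous space of $\SL_n$ for which this number takes every value prime to $p$ as the base field is extended. The stabilizer can be chosen to be finite, or connected and semisimple. We also (i) prove the corresponding statement for Galois embedding problems, (ii) show that zero-cycles of large degree on a compactification of $\SL_n/N$, with $N$ finite, need not be effective, and (iii) show that Colliot-Th\'el\`ene's bound does not extend to geometrically rational threefolds.
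\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over a field $K$ of characteristic zero. If $X$ has a zero-cycle of degree $1$, then for every prime $p$ it has a closed point of degree prime to $p$. We would like to know how small this degree can be made, that is, to estimate
\[
m_p(X)=\min\{[K(x):K]\mid x\in X\text{ a closed point},\ p\nmid [K(x):K]\}.
\]
The first result of this kind is Springer's theorem \cite{Spr}: a quadric with a point of odd degree has a rational point. Coray \cite{Cor} showed that a smooth cubic surface with a zero-cycle of degree $1$ satisfies $m_3(X)\in\{1,4,10\}$.

\subsection{Coray bounds}
Let us say that an integer $B$ is a \emph{Coray bound} for $X$ if the following holds for every field extension $L/K$: whenever $X_L$ has a zero-cycle of degree $1$, it has one supported on closed points of degree at most $B$. In that case $m_p(X_L)\leqslant B$ for every $p$.

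Colliot-Th\'el\`ene \cite[Th\'eor\`eme A]{CT} proved that every smooth projective geometrically rational surface has a Coray bound. In Question (2) of his introduction he asked for analogues for rationally connected varieties of higher dimension. Voisin \cite{Voi} showed that there is no Coray bound in general, for instance for quartic threefolds. Her counterexamples leave open the class of rationally connected varieties singled out in the introduction of \cite{CT}.

\begin{question}\label{q.main}
Let $X$ be a homogeneous space of a connected linear algebraic group, or a smooth compactification of one. Does $X$ have a Coray bound?
\end{question}

One can take $B=1$ for quadrics, for torsors under tori, and for homogeneous spaces of $\SL_n$ with commutative stabilizer. A positive answer to a question of Totaro \cite[Question 0.2]{Tot} would have given $B=1$ for all homogeneous spaces. Florence \cite{Flo} and Parimala \cite{Par} showed that $B=1$ does not always work. Their theorems do not exclude a larger value of $B$. Our main result does.

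\begin{theorem}\label{thm.main}
Let $k$ be an algebraically closed field of characteristic zero, and let $p$ be a prime. There exist a purely transcendental extension $K/k$ and a homogeneous space $X$ of some $\SL_n$ over $K$ with the following property. For every integer $d\geqslant 1$ prime to $p$, there is a finitely generated extension $L/K$ such that $X_L$ has a zero-cycle of degree $1$ and
\[
m_p(X_L)=m_p(\overline X_L)=d
\]
for every smooth compactification $\overline X$ of $X$. The geometric stabilizer of $X$ can be chosen to be
\begin{enumerate}
\item a finite group of order $p^{26}$, or
\item a connected semisimple group.
\end{enumerate}
\end{theorem}

The point is that $X$ does not depend on $d$. Thus Question~\ref{q.main} has a negative answer. Our construction does not apply to torsors or to projective homogeneous varieties, and we make no claim about those cases.

\subsection{Embedding problems}
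Let $\pi\colon E\to\Gamma$ be a surjection of finite groups, and let $\gamma\colon\Gal(L)\to\Gamma$ be a continuous homomorphism from the absolute Galois group of a field $L$. A \emph{solution} over an extension $M/L$ is a continuous homomorphism $\varphi\colon\Gal(M)\to E$, not necessarily surjective, such that $\pi\circ\varphi$ is the restriction of $\gamma$. If $\ker\pi$ is an abelian $p$-group, then a solution over an extension of degree prime to $p$ yields a solution over $L$, by restriction and corestriction. For kernels of nilpotency class $2$, it may be impossible to lower the degree at all.

\begin{theorem}\label{thm.embedding}
Let $k$ be an algebraically closed field of characteristic zero, and let $p$ be a prime. Let $K=k(x_1,\dots,x_4)$, and let $\gamma\colon\Gal(K)\to\Gamma=(\bZ/p)^4$ be given by the $p$-th roots of $x_1,\dots,x_4$. There exist a group $E$ of order $p^{30}$ and a surjection $\pi\colon E\to\Gamma$ with the following property. For every $d\geqslant1$ prime to $p$, there is a finitely generated extension $L_d/K$ such that the embedding problem $(\pi,\gamma)$
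\begin{enumerate}
\item has a solution over an extension of $L_d$ of degree $d$, and
\item has no solution over any extension of $L_d$ whose degree is prime to $p$ and less than $d$.
\end{enumerate}
\end{theorem}

Both parts of Theorem~\ref{thm.main} will be derived from Theorem~\ref{thm.embedding}. The proof of the latter rests on a class $\alpha\in H^2(E,\bQ/\bZ)$, which assigns a Brauer class to each solution. A solution over an extension of degree $e$ gives, by corestriction, a class $\beta\in\Br(L_d)$. We choose $E$ so that over fields of iterated Laurent series in two variables all solutions give the same Brauer class. This local information, combined with an action of the symmetric group $\fS_d$, determines $\beta$ over a certain finite extension of $L_d$. There its index turns out to be $r^d$, for a fixed integer $r>1$. As a corestriction, $\beta$ has index at most $r^e$ over the same field. Hence $e\geqslant d$.

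Defining a $p$-group by a space of bivectors with few decomposable elements, and testing Brauer classes on commuting pairs, are ideas of Saltman \cite{Sal} and Bogomolov \cite{Bog}. Transcendental Brauer classes on homogeneous spaces were used by Demarche, Lucchini Arteche and Neftin \cite{DLN} to obstruct weak approximation, and by Linh \cite{Lin} to obstruct the Hasse principle. In our argument the index of a Brauer class plays the part that the rank of a differential form plays in the work of Mumford \cite{Mum} and Voisin \cite{Voi}. Brauer classes on symmetric powers are studied for other purposes in \cite{LLZ} and \cite{HB}.

\subsection{Effective zero-cycles}
Colliot-Th\'el\`ene also proved that on a geometrically rational surface with a rational point, every zero-cycle of large degree is rationally equivalent to an effective one \cite[Th\'eor\`eme B]{CT}. The bound is again stable under field extensions, and his Question (2) covers this statement as well. It too fails for homogeneous spaces. For a finite group $N$, let $B_0(N)\subset H^2(N,\bQ/\bZ)$ be the group of classes which vanish on all abelian subgroups. Groups with $B_0(N)\neq0$ exist by \cite{Sal,Bog}.

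\begin{theorem}\label{thm.effective}
Let $k$ be an algebraically closed field of characteristic zero, let $N\subset\SL_n(k)$ be a finite subgroup with $B_0(N)\neq0$, and let $\overline X$ be a smooth compactification of $\SL_n/N$. For every $m\geqslant0$, there exist an extension $L/k$ and a zero-cycle of degree $m$ on $\overline X_L$ which is not rationally equivalent to an effective cycle.
\end{theorem}

\subsection{Geometrically rational threefolds}
The other natural way to extend \cite[Th\'eor\`eme A]{CT} is to keep geometric rationality and raise the dimension. This fails already for the three-dimensional analogues of Ch\^atelet surfaces.

\begin{theorem}\label{thm.threefold}
Let $f(u_0,u_1,u_2)$ be the generic form of degree $6$, and let $K_0$ be the field generated over $\bQ$ by its coefficients. Let $X$ be a smooth projective model over $K=K_0(t)$ of the geometrically rational threefold
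\[
x^2-ty^2=f(1,u_1,u_2).
\]
For every odd $d\geqslant1$, there is a finitely generated extension $L/K$ such that $X_L$ has a zero-cycle of degree $1$ and $m_2(X_L)=d$.
\end{theorem}

The proof reduces Theorem~\ref{thm.threefold} to a statement about a K3 surface, where the method of Mumford and Voisin applies; see Section~\ref{sect.threefold}.

\section{Notation and Preliminaries}

\subsection{Conventions}
Until the end of Section~\ref{sect.effective}, $k$ is an algebraically closed field of characteristic zero, and all fields contain $k$. We identify the roots of unity of $k$ with $\bQ/\bZ$, and $\bZ/p$ with $\frac1p\bZ/\bZ$. Thus $\Br(F)=H^2(F,\bQ/\bZ)$. We write $H^*(F)$ for $H^*(F,\bZ/p)$. Since $-1$ is a square, $x\cup x=0$ for all $x\in H^1(F)$, even when $p=2$. A bivector is \emph{decomposable} if it has the form $v\wedge w$; this includes $0$.

We use the following standard properties of Brauer groups \cite{GS,CTS}. Let $F'/F$ be a finite extension, and let $a\in\Br(F')$.
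\begin{itemize}
\item[(B1)] If $M/F$ is any extension and $F'\otimes_FM=\prod_jM_j$, then $(\cores_{F'/F}a)_M=\sum_j\cores_{M_j/M}(a_{M_j})$.
\item[(B2)] The index of $\cores_{F'/F}a$ divides $\ind(a)^{[F':F]}$. The index of a sum of classes divides the product of their indices.
\item[(B3)] If $a$ is unramified at all extensions of a discrete valuation $v$ of $F$ which is trivial on $k$, then $\cores_{F'/F}a$ is unramified at $v$.
\item[(B4)] The Brauer group of a smooth integral $k$-variety is the subgroup of the Brauer group of its function field consisting of the classes unramified along all prime divisors.
\end{itemize}

\subsection{Homogeneous spaces and lifts of torsors}
The next construction is well known; for finite groups see, e.g., \cite{PS}.

\begin{lemma}\label{lem.space}
Let $1\to H\to\cE\to\Gamma\to1$ be an exact sequence of linear algebraic $k$-groups, with $\Gamma$ finite, and choose an embedding $\cE\subset\SL_n$. Let $P$ be a $\Gamma$-torsor over a field $K$. Then $X=(P\times\SL_n)/\cE$ is a homogeneous space of $\SL_n$ over $K$ with geometric stabilizer $H$. For an extension $M/K$, we have $X(M)\neq\emptyset$ if and only if $P_M$ lifts to an $\cE$-torsor. Every such lift is the fiber of $P\times\SL_n\to X$ over an $M$-point.
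\end{lemma}

\begin{proof}
Over an algebraic closure of $K$ we have $P\cong\cE/H$, so $X\cong\SL_n/H$. The fiber of $P\times\SL_n\to X$ over an $M$-point is an $\cE$-torsor with an equivariant map to $P$, that is, a lift of $P_M$. Conversely, let $P'$ be a lift. Since $H^1(M,\SL_n)=1$, there is an equivariant map $P'\to\SL_n$. The resulting map $P'\to P\times\SL_n$ descends to an $M$-point of $X$.
\end{proof}

\subsection{Commutators}
Let $G$ be a profinite group, let $a\in H^2(G,\bQ/\bZ)$, and let $\widetilde G$ be the corresponding central extension. If $g,h\in G$ commute, we write $\langle a;g,h\rangle\in\bQ/\bZ$ for the commutator of lifts of $g$ and $h$ to $\widetilde G$.

Now suppose that $G$ is finite, and that $Z\subset G$ is a central subgroup such that $\mathcal V=G/Z$ is an elementary abelian $p$-group. Let $\Sigma$ be the kernel of the commutator map $\Lambda^2\mathcal V\to Z$. We call $a$ \emph{$Z$-central} if $\langle a;z,g\rangle=0$ for all $z\in Z$ and $g\in G$. In this case the preimage $\widetilde Z$ of $Z$ is central in $\widetilde G$. The commutator of $\widetilde G$ is then a homomorphism $\Lambda^2\mathcal V\to\widetilde Z$, which restricts to a homomorphism
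\[
c_a\colon\Sigma\longrightarrow\bQ/\bZ.
\]
If $g$ and $h$ commute and have images $v,w\in\mathcal V$, then $c_a(v\wedge w)=\langle a;g,h\rangle$. The construction is compatible with homomorphisms of pairs $(G,Z)$.

\begin{lemma}\label{lem.central}
The map $a\mapsto c_a$ is an injective homomorphism on the group of $Z$-central classes.
\end{lemma}

\begin{proof}
Additivity follows from the description of the sum of two classes as a Baer sum. The group $[\widetilde G,\widetilde G]$ is the image of $\Lambda^2\mathcal V$, so it meets $\bQ/\bZ$ in $c_a(\Sigma)$. If $c_a=0$, then $\bQ/\bZ$ embeds in the abelianization of $\widetilde G$. Being divisible, it is a direct summand, and the extension splits.
\end{proof}

\subsection{Fields of iterated Laurent series}\label{sect.laurent}
Let $M$ be a finite extension of $L(\!(t_1)\!)\dots(\!(t_r)\!)$, with $r\geqslant1$. Then $M$ is henselian, the degree of its residue field $\kappa$ over $L$ divides the degree of $M$, and
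\begin{equation}\label{e.galois}
\Gal(M)\cong\hat\bZ^r\times\Gal(\kappa),
\end{equation}
where the first factor is the inertia group. By the implicit function theorem, if a smooth integral $M$-variety has an $M$-point, then its $M$-points are dense.

For an algebraically closed field $\Omega$, put $\Omega_2=\Omega(\!(t_1)\!)(\!(t_2)\!)$, and let $\sigma_1,\sigma_2$ be the standard basis of $\Gal(\Omega_2)=\hat\bZ^2$. The map $a\mapsto\langle a;\sigma_1,\sigma_2\rangle$ is an isomorphism $\Br(\Omega_2)\to\bQ/\bZ$. If $M/\Omega_2$ has degree $n$, then $\Gal(M)$ is the closure of a subgroup of $\bZ^2$ of index $n$. It therefore has a basis $\tau_1,\tau_2$ with $\tau_1\wedge\tau_2=n\,\sigma_1\wedge\sigma_2$. We call such a basis \emph{oriented}.

\begin{lemma}\label{lem.cores}
If $\tau_1,\tau_2$ is an oriented basis of $\Gal(M)$ and $a\in\Br(M)$, then $\langle\cores_{M/\Omega_2}a;\sigma_1,\sigma_2\rangle=\langle a;\tau_1,\tau_2\rangle$.
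\end{lemma}

\begin{proof}
Identify both Brauer groups with $\bQ/\bZ$ by means of the given bases. Restriction is multiplication by $n$, and so is restriction followed by corestriction. Since multiplication by $n$ is surjective, corestriction is the identity.
\end{proof}

A commuting pair in a finite group defines a torsor over $\Omega_2$. Such torsors are a standard tool for studying generic torsors; see, e.g., \cite{GR}. We will use them in the following form.

\begin{lemma}\label{lem.loop}
Let $Y$ be a faithful representation of a finite group $G$ over $k$, and let $g,h\in G$ commute. There exist an algebraically closed field $\Omega$ and a $k$-embedding $k(Y)^G\subset\Omega_2$ such that, up to conjugation, the induced homomorphism $\Gal(\Omega_2)\to G$ sends $\sigma_1$ to $g$ and $\sigma_2$ to $h$.
\end{lemma}

\begin{proof}
Define $\psi\colon\Gal(k_2)\to G$ by $\psi(\sigma_1)=g$ and $\psi(\sigma_2)=h$. By Hilbert's Theorem 90, the twist of $Y$ by $\psi$ is an affine space $\mathbb A^m$ over $k_2$. Let $\Omega$ be an algebraic closure of $k(z_1,\dots,z_m)$. The subfields $\Omega$ and $k_2$ of $\Omega_2$ are linearly disjoint over $k$. Hence $(z_1,\dots,z_m)\in\mathbb A^m(\Omega_2)$ lies over the generic point of the twist, and so over the generic point of $Y/G$. By the definition of the twist, the pullback of $Y\to Y/G$ to this point is the torsor given by $\psi$.
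\end{proof}

\subsection{The index of a generic class}
Let $G$ be a finite group. For $a\in H^2(G,\bQ/\bZ)=H^2(G,k^\times)$, let $r(a)$ be the greatest common divisor of the dimensions of the projective representations of $G$ with class $a$. Put
\[
a^{[d]}=\pr_1^*a+\dots+\pr_d^*a\in H^2(G^d,\bQ/\bZ).
\]
Part (2) of the next lemma is a form of Merkurjev's maximal index theorem \cite{Mer}, \cite[Theorem 4.4]{KM}. We include the short proof.

\begin{lemma}\label{lem.index}
\begin{enumerate}
\item For every homomorphism $\varphi\colon\Gal(F)\to G$, the index of $\varphi^*a$ divides $r(a)$.
\item If $Y$ is a faithful representation of $G$, then the image of $a$ in $\Br(k(Y)^G)$ has index $r(a)$.
\item We have $r(a^{[d]})=r(a)^d$. If $a\neq0$, then $r(a)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $G\to\PGL_m(k)$ has class $a$, then twisting the matrix algebra by $\varphi$ gives an algebra of degree $m$ with class $\pm\varphi^*a$.

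(2) Let $m$ be the index. Form the crossed product $\bigoplus_gk(Y)u_g$, using a cocycle for $a$ with values in $k^\times$. Its simple module has dimension $m$ over $k(Y)$. Inside this module, choose a finitely generated $k[Y]$-submodule $\mathcal M$ of rank $m$ which is stable under the $u_g$. The homology groups $\operatorname{Tor}_i^{k[Y]}(\mathcal M,k)$ of the Koszul complex $\mathcal M\otimes\Lambda^\bullet Y^*$ are projective representations of $G$ with class $a$. The alternating sum of their dimensions is the rank $m$. Thus $r(a)$ divides $m$, and (1) gives equality.

(3) The irreducible projective representations with class $a^{[d]}$ are the external tensor products of $d$ irreducible projective representations with class $a$. This gives the first assertion. Taking determinants shows that $r(a)\,a=0$, which gives the second.
\end{proof}

\section{Construction of the embedding problem}\label{sect.group}

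Let $V$ be an $\bF_p$-vector space with basis $e_0,\dots,e_7$, where indices are read modulo $8$. Put $\delta_i=e_i\wedge(e_{i-1}+e_{i+1})$ and $I=\{1,2,3,5,6,7\}$. Define
\[
S=\Span(\delta_i\mid i\in I)\subset\Lambda^2V,\qquad
U=\Span(e_0,\,e_4,\,e_1+e_7,\,e_3+e_5)\subset V,
\]
and let $\Gamma=V/U\cong(\bZ/p)^4$. Finally, set
\[
s=\sum_{i\in I}\delta_i=(e_1+e_7)\wedge e_0+(e_3+e_5)\wedge e_4.
\]

\begin{lemma}\label{lem.bivectors}
The space $S$ has dimension $6$, and the following hold.
\begin{enumerate}
\item Two decomposable elements of $S$ with the same image in $\Lambda^2\Gamma$ are equal.
\item $S\cap\Lambda^2U=\bF_p\,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=\sum_ic_i\delta_i$, where $c_0=c_4=0$. Then
\[
\xi=\sum_{i\in\bZ/8}(c_i-c_{i+1})\,e_i\wedge e_{i+1}.
\]
If $\xi=0$, then $i\mapsto c_i$ is constant, hence zero. Thus $\dim S=6$.

(1) Regard $\bZ/8$ as the vertex set of an octagon, and call an edge $\{i,i+1\}$ a jump if $c_i\neq c_{i+1}$. Suppose that $\xi$ is decomposable. Its coordinates satisfy the Pl\"ucker relations
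\[
\xi_{ij}\xi_{lm}-\xi_{il}\xi_{jm}+\xi_{im}\xi_{jl}=0.
\]
If $\{i,j\}$ and $\{l,m\}$ are disjoint edges, the last two terms vanish, because the octagon contains no cycle of length $4$. So no two jumps are disjoint. It follows that $c$ is constant away from one vertex. Since $c_0=c_4=0$, this constant is $0$. Hence the decomposable elements of $S$ are the multiples of the $\delta_i$, $i\in I$.

The classes $\bar e_1,\bar e_2,\bar e_3,\bar e_6$ form a basis of $\Gamma$. The images of $\delta_1,\delta_2,\delta_3$ and of $\delta_5,\delta_6,\delta_7$ in $\Lambda^2\Gamma$ are, respectively,
\begin{gather*}
\bar e_1\wedge\bar e_2,\qquad \bar e_2\wedge(\bar e_1+\bar e_3),\qquad \bar e_3\wedge\bar e_2,\\
\bar e_6\wedge\bar e_3,\qquad (\bar e_1+\bar e_3)\wedge\bar e_6,\qquad \bar e_6\wedge\bar e_1.
\end{gather*}
These six bivectors are non-zero and pairwise non-proportional. This proves (1).

(2) Suppose that $\xi\in\Lambda^2U$. Its image in $\Lambda^2\Gamma$ is zero, so the above list gives $c_1=c_2=c_3$ and $c_5=c_6=c_7$. Therefore
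\[
\xi=(c_1e_1+c_5e_7)\wedge e_0+(c_1e_3+c_5e_5)\wedge e_4.
\]
Contracting with $e_0^*$, we find that $c_1e_1+c_5e_7\in U$. Thus $c_1=c_5$ and $\xi=c_1s$.
\end{proof}

For an $\bF_p$-vector space $\mathcal V$ with an ordered basis $(e_i)$, let $\Heis(\mathcal V)$ be the set $\mathcal V\times\Lambda^2\mathcal V$ with the group law
\begin{equation}\label{e.heis}
(v,z)(v',z')=\Big(v+v',\ z+z'+\sum_{i<j}v_iv'_j\,e_i\wedge e_j\Big).
\end{equation}
The subgroup $\Lambda^2\mathcal V$ is central, and the commutator of $(v,z)$ and $(v',z')$ is $v\wedge v'$. We define
\[
E=\Heis(V)/S,\qquad Z=\Lambda^2V/S,\qquad \pi\colon E\to V\to\Gamma,\qquad N=\ker\pi.
\]
Then $|Z|=p^{22}$, $|E|=p^{30}$ and $|N|=p^{26}$. Moreover, $E/Z=V$ and $N/Z=U$.

For $g,h\in E$, we write $g\wedge h\in\Lambda^2V$ for the exterior product of their images in $V$. Thus $g$ and $h$ commute if and only if $g\wedge h\in S$. Choose a linear form $\ell\colon S\to\bZ/p\subset\bQ/\bZ$ with $\ell(s)=1/p$. Let $\alpha\in H^2(E,\bQ/\bZ)$ be the class of the central extension $\Heis(V)/\ker\ell$ of $E$. For commuting $g,h\in E$ we have
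\begin{equation}\label{e.alpha}
\langle\alpha;g,h\rangle=\ell(g\wedge h).
\end{equation}
The restriction $\alpha_N$ of $\alpha$ to $N$ is $Z$-central, and $c_{\alpha_N}(s)=1/p$. In particular, $\alpha_N\neq0$.

\begin{lemma}\label{lem.unramified}
Let $w$ be a discrete valuation of a field $F$, trivial on $k$. If $\varphi\colon\Gal(F)\to E$ maps the inertia group of $w$ into $N$, then $\varphi^*\alpha$ is unramified at $w$.
\end{lemma}

\begin{proof}
We may assume that $F$ is complete. By \eqref{e.galois}, the inertia group is a central copy of $\hat\bZ$. Let $\tau$ be a generator. For any $\sigma\in\Gal(F)$, the bivector $\varphi(\tau)\wedge\varphi(\sigma)$ is a decomposable element of $S$ with image $0$ in $\Lambda^2\Gamma$. By Lemma~\ref{lem.bivectors}(1), it is zero. Now pull back the extension $\Heis(V)/\ker\ell$ to $\Gal(F)$. By \eqref{e.alpha}, a lift of $\tau$ is central in the pullback. This lift defines a section over the inertia group with central image. Dividing by that image shows that $\varphi^*\alpha$ is inflated from the Galois group of the residue field.
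\end{proof}

\section{Proofs of Theorems~\ref{thm.embedding} and~\ref{thm.main}(1)}\label{sect.proof}

Fix an integer $d\geqslant1$ prime to $p$, and put
\[
E_d=\{(g_1,\dots,g_d)\in E^d\mid\pi(g_1)=\dots=\pi(g_d)\},\qquad G_d=E_d\rtimes\fS_d.
\]
The natural map $E_d\to\Gamma$ has kernel $N^d$, and it extends to a map $G_d\to\Gamma$ which is trivial on $\fS_d$. Let $W=k^4$ be the standard diagonal representation of $\Gamma\cong(\bZ/p)^4$. Let $R$ be the direct sum of two copies of a faithful representation of $E$. The group $G_d$ acts faithfully on $Y=W\oplus R^d$, with $\fS_d$ permuting the copies of $R$. Consider the fields
\[
L_d=k(Y)^{G_d}\ \subset\ F=k(Y)^{E_d}\ \subset\ F_0=k(Y)^{N^d}.
\]
We embed $K$ in $L_d$ by sending $x_1,\dots,x_4$ to the $p$-th powers of the coordinates on $W$. With the evident identifications, the restriction of $\gamma$ to $\Gal(L_d)$ is the composite $\Gal(L_d)\to G_d\to\Gamma$.

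Let $\fS_{d-1}\subset\fS_d$ be the stabilizer of $1$. The first projection $E_d\to E$ extends to $E_d\rtimes\fS_{d-1}$, a subgroup of index $d$ in $G_d$. This gives a solution over an extension of $L_d$ of degree $d$, and proves Theorem~\ref{thm.embedding}(1).

For part (2), let $L'/L_d$ be an extension of degree $e$ prime to $p$, and let $\varphi\colon\Gal(L')\to E$ be a solution. We must show that $e\geqslant d$. Put
\[
\beta=\cores_{L'/L_d}(\varphi^*\alpha)\in\Br(L_d).
\]
By (B1), for every extension $M/L_d$ we have
\begin{equation}\label{e.beta}
\beta_M=\sum_j\cores_{M_j/M}(\varphi_j^*\alpha),\qquad\sum_j[M_j:M]=e,
\end{equation}
where each $\varphi_j$ is a solution over a finite extension $M_j/M$. The next three lemmas compute $\beta_{F_0}$.

\begin{lemma}\label{lem.inflated}
The class $\beta_F$ is inflated from a unique class $b\in H^2(E_d,\bQ/\bZ)$, and $b$ is invariant under $\fS_d$.
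\end{lemma}

\begin{proof}
Let $Y^\circ\subset Y$ be the open set on which $E_d$ acts freely. By the choice of $R$, its complement has codimension at least $2$. Hence $Y^\circ$ has only constant units, and $\operatorname{Pic}(Y^\circ)=\Br(Y^\circ)=0$. The Hochschild--Serre spectral sequence now gives $\Br(Y^\circ/E_d)=H^2(E_d,k^\times)$.

Let $v$ be the valuation of $F$ defined by a prime divisor of $Y^\circ/E_d$. The extension $k(Y)/F$ is unramified at $v$, so $\gamma$ is trivial on the inertia group of $v$. Apply \eqref{e.beta} with $M=F$. Each $\varphi_j$ maps the inertia groups above $v$ into $N$. By Lemma~\ref{lem.unramified} and (B3), the class $\beta_F$ is unramified at $v$. The existence and uniqueness of $b$ follow from (B4). Since $\beta_F$ comes from $L_d$, it is invariant under $\Gal(F/L_d)=\fS_d$. By uniqueness, so is $b$.
\end{proof}

\begin{lemma}\label{lem.pairs}
If $g=(g_1,\dots,g_d)$ and $h=(h_1,\dots,h_d)$ are commuting elements of $E_d$, then $\langle b;g,h\rangle=e\,\ell(g_1\wedge h_1)$.
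\end{lemma}

\begin{proof}
Choose an embedding $F\subset\Omega_2$ as in Lemma~\ref{lem.loop}, so that
\[
\langle b;g,h\rangle=\langle\beta_{\Omega_2};\sigma_1,\sigma_2\rangle.
\]
Apply \eqref{e.beta} with $M=\Omega_2$. Fix $j$, put $n_j=[M_j:\Omega_2]$, and let $\tau_1,\tau_2$ be an oriented basis of $\Gal(M_j)$. Since $\varphi_j(\tau_1)$ and $\varphi_j(\tau_2)$ commute, $\varphi_j(\tau_1)\wedge\varphi_j(\tau_2)$ is a decomposable element of $S$. Since $\varphi_j$ is a solution, its image in $\Lambda^2\Gamma$ is
\[
\gamma(\tau_1)\wedge\gamma(\tau_2)=n_j\,\gamma(\sigma_1)\wedge\gamma(\sigma_2)=n_j\,\pi(g_1)\wedge\pi(h_1).
\]
The decomposable element $n_j\,g_1\wedge h_1$ of $S$ has the same image. By Lemma~\ref{lem.bivectors}(1), the two are equal. Lemma~\ref{lem.cores} and \eqref{e.alpha} give
\[
\langle\cores_{M_j/\Omega_2}(\varphi_j^*\alpha);\sigma_1,\sigma_2\rangle=n_j\,\ell(g_1\wedge h_1).
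\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem.restriction}
The restriction of $b$ to $N^d$ is $m\,\alpha_N^{[d]}$ for some integer $m$ prime to $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.pairs}, the class $b$ is $Z^d$-central. Put $V_d=E_d/Z^d\subset V^d$. Then $c_b$ is defined on the kernel of the commutator map $\Lambda^2V_d\to Z^d$. Let $U^{(j)}\subset V_d$ be the $j$-th copy of $U$, and let $s^{(j)}\in\Lambda^2U^{(j)}$ be the $j$-th copy of $s$. If $j\neq l$, then the $j$-th and $l$-th copies of $N$ commute, and Lemma~\ref{lem.pairs} gives
\begin{equation}\label{e.cross}
c_b\big(U^{(j)}\wedge U^{(l)}\big)=0.
\end{equation}
Since $b$ is $\fS_d$-invariant, there is an integer $m$ such that $c_b(s^{(j)})=m/p$ for all $j$.

Let $\Delta\colon\Lambda^2V\to\Lambda^2V_d$ be induced by the diagonal map $V\to V_d$. We compute $c_b(\Delta s)$ in two ways. As $s\in\Lambda^2U$, the difference $\Delta s-\sum_js^{(j)}$ lies in the sum of the spaces $U^{(j)}\wedge U^{(l)}$ with $j\neq l$. By \eqref{e.cross}, $c_b(\Delta s)=dm/p$. On the other hand, for $i\in I$ the bivector $\Delta\delta_i$ comes from a commuting pair in the diagonal copy of $E$. By Lemma~\ref{lem.pairs},
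\[
c_b(\Delta s)=\sum_{i\in I}c_b(\Delta\delta_i)=e\sum_{i\in I}\ell(\delta_i)=e/p.
\]
Thus $dm\equiv e\pmod p$, and so $m$ is prime to $p$.

By Lemma~\ref{lem.bivectors}(2), the kernel of the commutator map $\Lambda^2(U^d)\to Z^d$ of $N^d$ is spanned by the $s^{(j)}$ and the spaces $U^{(j)}\wedge U^{(l)}$ with $j\neq l$. The class $a=m\,\alpha_N^{[d]}$ is $Z^d$-central. The map $c_a$ takes the value $m/p$ on each $s^{(j)}$ and vanishes on each of these spaces. Hence $c_a$ and $c_b$ agree on this kernel, and Lemma~\ref{lem.central} applies.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm.embedding}]
Put $r=r(\alpha_N)$. Since $\alpha_N\neq0$, Lemma~\ref{lem.index}(3) gives $r>1$. Multiplying a $p$-torsion Brauer class by an integer prime to $p$ does not change its index. Therefore Lemma~\ref{lem.restriction} and parts (2) and (3) of Lemma~\ref{lem.index} give
\[
\ind(\beta_{F_0})=r^d.
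\]
Now apply \eqref{e.beta} with $M=F_0$. Since $\gamma$ is trivial on $\Gal(F_0)$, each $\varphi_j$ takes values in $N$. By Lemma~\ref{lem.index}(1), the index of $\varphi_j^*\alpha$ divides $r$. By (B2), the index of $\beta_{F_0}$ divides $r^e$. We conclude that $e\geqslant d$.
\end{proof}

\begin{corollary}\label{cor.laurent}
Let $M$ be an extension of $L_d(\!(t_1)\!)\dots(\!(t_r)\!)$ of degree $e$ prime to $p$. If $(\pi,\gamma)$ has a solution over $M$, then $e\geqslant d$.
\end{corollary}

\begin{proof}
Restricting a solution to the factor $\Gal(\kappa)$ in \eqref{e.galois} gives a solution over the residue field $\kappa$. The degree $[\kappa:L_d]$ divides $e$, so Theorem~\ref{thm.embedding}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(1)]
Let $X$ be the homogeneous space attached by Lemma~\ref{lem.space} to $\pi\colon E\to\Gamma$ and the torsor defined by $\gamma$. Its geometric stabilizer is $N$. Take $L=L_d$. By Theorem~\ref{thm.embedding}(1), $X_L$ has a point over an extension of degree $d$. It also has a point over the extension of degree $p^4$ which splits $\gamma$. So $X_L$ has a zero-cycle of degree $1$, and
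\[
m_p(\overline X_L)\leqslant m_p(X_L)\leqslant d.
\]
Suppose that $\overline X$ has a point over an extension $L'/L$ of degree $e$ prime to $p$. Then $X$ has a point over $L'(\!(t_1)\!)$, by Section~\ref{sect.laurent}. Corollary~\ref{cor.laurent} gives $e\geqslant d$.
\end{proof}

\begin{remark}
No single field $\Omega(\!(t_1)\!)\dots(\!(t_r)\!)$, with $\Omega$ algebraically closed, can replace $L_d$ in Theorem~\ref{thm.embedding} when $d>1$. A subgroup of $\hat\bZ^r$ of index prime to $p$ has the same maximal pro-$p$ quotient as $\hat\bZ^r$. Over such a field, a solution over an extension of degree prime to $p$ therefore always descends.
\end{remark}

\section{Proof of Theorem~\ref{thm.main}(2)}\label{sect.connected}

We will encode the embedding problem $(\pi,\gamma)$ as a system of linear relations among central simple algebras of degree $p$.

For a finite-dimensional $\bF_p$-vector space $\mathcal V$, a homomorphism $\Gal(M)\to\mathcal V$ is the same thing as a linear map $A\colon\mathcal V^*\to H^1(M)$. By \eqref{e.heis}, the obstruction to lifting it to $\Heis(\mathcal V)$ is, up to sign, the linear map
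\[
\Lambda^2A\colon\Lambda^2\mathcal V^*\longrightarrow H^2(M),\qquad\theta\wedge\theta'\longmapsto A\theta\cup A\theta'.
\]
In particular, let $S^\perp\subset\Lambda^2V^*$ be the annihilator of $S$. Then $(\pi,\gamma)$ has a solution over $M$ if and only if the map $\Gamma^*\to H^1(M)$ given by $\gamma$ extends to a linear map
\begin{equation}\label{e.equations}
A\colon V^*\to H^1(M)\quad\text{with}\quad\Lambda^2A(S^\perp)=0.
\end{equation}

Put $K'=K(t_1,\dots,t_6)$. Let $T\subset H^1(K')$ be the span of the Kummer classes of $t_1,\dots,t_6$, which we denote by the same letters. Set
\[
\Theta=V^*\oplus T,\qquad\Theta_0=\Gamma^*\oplus T\subset\Theta,\qquad\Gamma'=\Theta_0^*.
\]
The homomorphism $\gamma$ and the inclusion of $T$ define a linear map $A_0\colon\Theta_0\to H^1(K')$, and hence a $\Gamma'$-torsor $P$ over $K'$. Choose a complement $S_1$ of $S^\perp\cap\Lambda^2\Gamma^*$ in $S^\perp$. Then $S_1\cap\Lambda^2\Theta_0=0$ inside $\Lambda^2\Theta$.

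\begin{definition}
Let $M/K'$ be a field extension. A linear map $Q\colon\Lambda^2\Theta\to H^2(M)$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $Q$ agrees with $\Lambda^2A_0$ on $\Lambda^2\Theta_0$,
\item[(b)] $Q(S_1)=0$, and
\item[(c)] the index of $Q(\xi)$ divides $p$ for every decomposable $\xi$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem.connected}
There is an exact sequence $1\to H\to\cE\to\Gamma'\to1$, with $H$ connected and semisimple, such that for every extension $M/K'$ the torsor $P_M$ lifts to $\cE$ if and only if there is an admissible map over $M$.
\end{lemma}

\begin{proof}
Let $\cD$ be the finite set of decomposable elements of $\Lambda^2\Theta$. Let $J$ be the kernel of the natural surjection
\[
\bF_p^{\cD}\oplus\Lambda^2\Theta_0\longrightarrow\Lambda^2\Theta/S_1.
\]
The source is the character group of the central subgroup $\mu_p^{\cD}\times\Lambda^2\Gamma'$ of $\SL_p^{\cD}\times\Heis(\Gamma')$. Let $J^\perp$ be the annihilator of $J$ in this subgroup, and put
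\[
\cE=\big(\SL_p^{\cD}\times\Heis(\Gamma')\big)/J^\perp.
\]
This is a central extension of $\PGL_p^{\cD}\times\Gamma'$ by the group $C$ dual to $J$. Since $S_1\cap\Lambda^2\Theta_0=0$, the projection $J\to\bF_p^{\cD}$ is injective. Hence $\mu_p^{\cD}\to C$ is surjective. The kernel $H$ of $\cE\to\Gamma'$ is therefore a quotient of $\SL_p^{\cD}$, and so is connected and semisimple.

A $\PGL_p^{\cD}$-torsor over $M$ is a family $(B_\xi)_{\xi\in\cD}$ of central simple algebras of degree $p$. Together with $P_M$, it lifts to $\cE$ if and only if its coboundary in $H^2(M,C)$ is zero. After replacing each $B_\xi$ by its opposite, if the sign convention requires it, this says that the map
\[
\big(([B_\xi])_{\xi\in\cD},\ \Lambda^2A_0\big)\colon\bF_p^{\cD}\oplus\Lambda^2\Theta_0\longrightarrow H^2(M)
\]
vanishes on $J$. Equivalently, $[B_\xi]=Q(\xi)$ for all $\xi\in\cD$, for some linear map $Q$ satisfying (a) and (b). Given $Q$, such algebras $B_\xi$ exist exactly when (c) holds.
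\end{proof}

The next lemma is in the spirit of the classical description of linear maps which preserve decomposable bivectors \cite{Wes}.

\begin{lemma}\label{lem.rigid}
Let $L/K$ be a field extension, and let $M$ be a finite extension of $L(\!(t_1)\!)\dots(\!(t_6)\!)$ of degree prime to $p$. Every admissible map $Q$ over $M$ has the form $\Lambda^2A$ for a linear map $A\colon\Theta\to H^1(M)$ extending $A_0$.
\end{lemma}

\begin{proof}
We omit the symbol $\cup$. Let $\kappa$ be the residue field of $M$. The ramification index of $M$ is prime to $p$, so \eqref{e.galois} gives an isomorphism of graded algebras
\[
H^*(M)=H^*(\kappa)\otimes\Lambda^*T.
\]
For $\lambda\in T^*$, let $\partial_\lambda$ be the antiderivation of $H^*(M)$ which vanishes on $H^*(\kappa)$ and equals $\lambda$ on $T$. We claim that a class $\omega\in H^2(M)$ of index dividing $p$ has the following properties.
\begin{itemize}
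\item[(i)] There is a subspace $T_\omega\subset T$ of dimension at most $2$ such that $\partial_\lambda\omega=0$ whenever $\lambda(T_\omega)=0$.
\item[(ii)] $(\partial_\lambda\omega)\,\omega=0$ for all $\lambda\in T^*$.
\end{itemize}
Indeed, restriction to an extension of $M$ of degree prime to $p$ is injective and commutes with $\partial_\lambda$. Over a suitable such extension, $\omega$ becomes a symbol $uv$. Then $\partial_\lambda\omega=(\partial_\lambda u)v-(\partial_\lambda v)u$. This gives (ii), and also (i), with $T_\omega$ spanned by the components of $u$ and $v$ in $T$.

\smallskip
\emph{Step 1: construction of $A$.} Fix $\theta\in\Theta$. Let $t\in T$, and put $\omega=Q(\theta\wedge t)$. Choose $t'\in T$ and $\lambda\in T^*$ such that $\lambda$ vanishes on $T_\omega$ and on $t$, and $\lambda(t')=1$. The class
\[
Q\big((\theta+t')\wedge t\big)=\omega+t't
\]
has index dividing $p$, and $\partial_\lambda$ sends it to $t$. By (ii), $t\omega=0$. Thus $Q(\theta\wedge t)\,t=0$ for all $t\in T$.

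Taking $t=t_i$, we see that $Q(\theta\wedge t_i)=a_it_i$ for some $a_i\in H^1(M)$. Taking $t=t_i+t_j$ with $i\neq j$, we get $(a_i-a_j)t_it_j=0$, that is, $a_i-a_j\in\Span(t_i,t_j)$. So all the $a_i$ have the same component in $H^1(\kappa)$, and for each $l$ the coefficient of $t_l$ in $a_i$ is the same for all $i\neq l$. Let $A\theta\in H^1(M)$ be the element with this component and these coefficients. Then $a_i-A\theta\in\bF_p\,t_i$, and therefore
\begin{equation}\label{e.A}
Q(\theta\wedge t)=(A\theta)\,t\qquad\text{for all }t\in T.
\end{equation}
This identity determines $A\theta$ uniquely. It follows that $A$ is linear and, by (a), that it extends $A_0$.

\smallskip
\emph{Step 2: $Q=\Lambda^2A$.} Let $\theta,\theta'\in\Theta$, and put $\omega=Q(\theta\wedge\theta')-(A\theta)(A\theta')$. Let $T_0\subset T$ be spanned by $T_{Q(\theta\wedge\theta')}$ and the components of $A\theta$ and $A\theta'$ in $T$. Then $\dim T_0\leqslant4$, and $\partial_\lambda\omega=0$ whenever $\lambda(T_0)=0$. Choose $t,t'\in T$ linearly independent modulo $T_0$, and linear forms $\lambda,\lambda'$ which vanish on $T_0$ and are dual to $t,t'$. Put $y=A\theta+t$ and $y'=A\theta'+t'$. By \eqref{e.A},
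\[
Q\big((\theta+t)\wedge(\theta'+t')\big)=\omega+yy'.
\]
This class has index dividing $p$, and $\partial_\lambda$ sends it to $y'$. By (ii), $y'\omega=0$. Applying $\partial_{\lambda'}$ gives $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(2)]
Let $X$ be the homogeneous space over $K'$ attached by Lemma~\ref{lem.space} to $P$ and the sequence of Lemma~\ref{lem.connected}. Its geometric stabilizer is $H$. Take $L=L_d(t_1,\dots,t_6)$.

By Theorem~\ref{thm.embedding}(1), there is a map $A$ as in \eqref{e.equations} over an extension $L'/L_d$ of degree $d$. Extend it to $\Theta$ by the identity on $T$. Then $\Lambda^2A$ is admissible over $L'(t_1,\dots,t_6)$. Hence $X_L$ has a point over an extension of degree $d$. It also has a point over an extension of $p$-power degree which splits $P$. So $X_L$ has a zero-cycle of degree $1$, and $m_p(\overline X_L)\leqslant m_p(X_L)\leqslant d$. We also note that $\Lambda^2A_0$ vanishes on $S^\perp\cap\Lambda^2\Gamma^*$ over $L'$. Since $d$ is prime to $p$, the same holds over $L_d$.

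Now suppose that $\overline X_L$ has a closed point of degree $e$ prime to $p$. Then $\overline X$ has a point over an extension $M$ of $L_d(\!(t_1)\!)\dots(\!(t_6)\!)$ whose degree is prime to $p$ and at most $e$. By Section~\ref{sect.laurent}, so does $X$. By Lemmas~\ref{lem.connected} and~\ref{lem.rigid}, there is a linear map $A\colon\Theta\to H^1(M)$ extending $A_0$ with $\Lambda^2A(S_1)=0$. By the previous paragraph, $\Lambda^2A$ vanishes on all of $S^\perp$. Thus the restriction of $A$ to $V^*$ satisfies \eqref{e.equations}, and $(\pi,\gamma)$ has a solution over $M$. Corollary~\ref{cor.laurent} gives $e\geqslant d$.
\end{proof}

\section{Proof of Theorem~\ref{thm.effective}}\label{sect.effective}

In this section $N$ is the group in the statement of Theorem~\ref{thm.effective}, and $X=\SL_n/N$. Choose $0\neq a\in B_0(N)$, and put $r=r(a)>1$. The $N$-torsor $\SL_n\to X$ and the class $a$ define an element of $\Br(X)$. By Bogomolov's theorem \cite{Bog}, this element extends to $\overline X$; we still denote it by $a$. For every extension $L/k$, evaluation at closed points followed by corestriction defines a homomorphism $z\mapsto a(z)$ from $\CH_0(\overline X_L)$ to $\Br(L)$; see \cite{CTS}.

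For every field $M$ and every $y\in\overline X(M)$, the index of $y^*a\in\Br(M)$ divides $r$. Indeed, $y$ lifts to an $M[\![t]\!]$-point whose generic point lies in $X$. Since $\Br(M[\![t]\!])=\Br(M)$, Lemma~\ref{lem.index}(1) shows that the index of $y^*a$ over $M(\!(t)\!)$ divides $r$, and this is also its index over $M$. By (B2), if $z$ is an effective zero-cycle of degree $m$, then the index of $a(z)$ divides $r^m$.

Put $d=m+1$. Let $Y$ be a faithful representation of $N^d$, and let $L=k(Y)^{N^d}$. The $d$ projections $N^d\to N$ give $d$ torsors under $N$ over $L$. By Lemma~\ref{lem.space}, they are the fibers of $\SL_n\to X$ over points $y_1,\dots,y_d\in X(L)$. Let $y_0\in X(k)$ be any point, so that $y_0^*a=0$. The zero-cycle
\[
z=(2d-1)\,y_0-y_1-\dots-y_d
\]
has degree $m$, and $-a(z)$ is the image of $a^{[d]}$ in $\Br(L)$. By Lemma~\ref{lem.index}, its index is $r^d>r^m$. So $z$ is not rationally equivalent to an effective cycle. \qed

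\section{Proof of Theorem~\ref{thm.threefold}}\label{sect.threefold}

Let $Y$ be the K3 surface $w^2=f(u_0,u_1,u_2)$ over $K_0$. Fix an odd integer $d\geqslant1$, and let $F=K_0(\Sym^dY)$. The surface $Y_F$ has a tautological closed point of degree $d$. The proof of the following lemma is an application of the method of \cite{Mum} and \cite{Voi}.

\begin{lemma}\label{lem.K3}
Every closed point of $Y_F$ of odd degree has degree at least $d$.
\end{lemma}

\begin{proof}
Let $h_1,h_2\in\CH^1(Y\times Y)$ be the pullbacks of the class of a line in $\bP^2$ along the two projections. We first show that $\CH^2(Y\times Y)$ is generated by $h_1^2$, $h_1h_2$, $h_2^2$ and the diagonal $\Delta$.

Let $\mathbb T$ be the total space of $\mathcal O_{\bP^2}(3)$, and let $\mathcal U\subset\mathbb T\times\mathbb T$ be the open set of pairs with distinct images in $\bP^2$. For a sextic form $g$, the requirement that the surface $w^2=g$ contain such a pair consists of two independent affine-linear conditions on $g$. The variety of all such triples is thus an affine bundle over $\mathcal U$, and its Chow groups are generated by monomials in $h_1$ and $h_2$. Its generic fiber over the space of sextics is $(Y\times Y)\setminus(\Delta\cup\Delta')$, where $\Delta'$ is the graph of the covering involution. Since $\Delta+\Delta'$ is the pullback of the diagonal of $\bP^2\times\bP^2$, the localization sequence proves the assertion.

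Now take a closed point of $Y_F$ of odd degree $e$. Pull it back to the generic point of $Y^d$, and take the closure. We obtain an $\fS_d$-invariant cycle $C\subset Y^d\times Y$ of codimension $2$ and of degree $e$ over $Y^d$. Embed $K_0$ in $\mathbb C$, and let $\omega$ be a non-zero holomorphic $2$-form on $Y_{\mathbb C}$. Since $Y_{\mathbb C}$ has no holomorphic $1$-forms, the K\"unneth formula and symmetry give
\[
C^*\omega=\lambda\,(\pr_1^*\omega+\dots+\pr_d^*\omega)
\]
for some $\lambda\in\mathbb C$. Let $C'\in\CH^2(Y\times Y)$ be the pullback of $C$ along the diagonal embedding $Y\to Y^d$. It has degree $e$ over the first factor, and $C'^*\omega=d\lambda\,\omega$. Write
\[
C'=n_0\Delta+n_1h_1^2+n_2h_1h_2+n_3h_2^2,\qquad n_i\in\bZ.
\]
Then $e=n_0+2n_3$ and $C'^*\omega=n_0\,\omega$. So $d\lambda=n_0$ is odd, and $\lambda\neq0$.

It follows that $C^*\omega$ has rank $2d$ at every point. Near a general point of $Y^d_{\mathbb C}$, the cycle $C$ is the union of the graphs of $e$ holomorphic maps $y_j$ to $Y_{\mathbb C}$. There $C^*\omega=\sum_jy_j^*\omega$ has rank at most $2e$. Hence $e\geqslant d$.
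\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.threefold}]
The threefold $X$ becomes rational over $K(\sqrt t)$, where its equation is linear in $x+\sqrt t\,y$. Take $L=F(t)$. The tautological point of $Y_F$ gives a smooth point of degree $d$ on the affine threefold, with $y=0$ and $x=w/u_0^3\neq0$. By the Lang--Nishimura lemma, $X_L$ has points over extensions of degrees $2$ and $d$. So it has a zero-cycle of degree $1$, and $m_2(X_L)\leqslant d$.

Suppose that $X_L$ has a closed point of odd degree $e$. Then $X$ has a point over an extension $M$ of $F(\!(t)\!)$ of odd degree at most $e$. By the implicit function theorem, the $M$-points of $X$ are dense. After rescaling, we obtain a solution in $M$ of
\[
x^2-ty^2=f(u_0,u_1,u_2)
\]
with $\min_iv(u_i)=0$, where $v$ is the normalized valuation of $M$. Since $v(t)$ is odd, the two terms on the left cannot cancel. Hence $v(x)\geqslant0$ and $v(ty^2)>0$. Reducing modulo the maximal ideal, we get a point of $Y$ over the residue field of $M$. This field has odd degree at most $e$ over $F$. By Lemma~\ref{lem.K3}, $e\geqslant d$.
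\end{proof}

\end{document}
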